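\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title[Symmetric powers and lower bounds for Noether numbers]
{Duality for symmetric powers and sharp lower bounds for modular Noether numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A50, 20C20}
\keywords{modular invariant theory, Noether number, vector invariants, symmetric powers, relative stable module category, endo-permutation modules}

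\begin{document}

\begin{abstract}
Let $V$ be a representation of a finite group $G$ over a field $\kk$ of characteristic $p$, and let $P\neq 1$ be a Sylow $p$-subgroup of $G$. We prove that $\kk[V]^G$ always needs a generator of degree at least $\codim(V^P)/\log_p|P|$. This bound is sharp, and it determines the Noether number of every modular representation up to a factor depending only on $|G|$. If $V$ is faithful and $m\geq 3$, we prove that the vector invariants $\kk[mV]^G$ need a generator of degree at least $m(p-1)$. This extends Richman's sharp bound for the group of order $p$ to all modular groups. The first result rests on a study of the symmetric powers of an arbitrary module for a $p$-group. We show that, modulo relatively projective summands, the symmetric algebra is the tensor product of a polynomial ring of invariants and a Poincar\'e duality algebra, whose top component is an explicit endo-permutation module. This extends work of Almkvist and Fossum, of Symonds and of Elmer.
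\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degree bounds for modular invariants}

Let $\kk$ be a field of characteristic $p>0$, let $G$ be a finite group and let $V$ be a finite-dimensional $\kk G$-module. Then $G$ acts on the graded algebra $\kk[V]=\bigoplus_{d\geq 0}S^d(V^*)$. The \emph{Noether number} $\beta(\kk[V]^G)$ is the least $d$ such that the algebra of invariants $\kk[V]^G$ is generated in degrees $\leq d$.

If $p$ does not divide $|G|$ then $\beta(\kk[V]^G)\leq |G|$, by work of Fleischmann \cite{FleischmannNoether} and Fogarty \cite{Fogarty} extending a theorem of Noether. In general, Symonds \cite{SymondsReg} proved that
\begin{equation}\label{symonds}
\beta(\kk[V]^G)\leq \max\{|G|,\ (|G|-1)\dim V\}.
\end{equation}
One would like to know whether growth with $V$ is a feature of special examples or of all modular representations. For the group of order $p$ this is answered by the exact formula of Fleischmann, Sezer, Shank and Woodcock \cite{FSSW}, which uses the classification of its modules. For most groups there is no such classification, and the known lower bounds which grow with $V$ concern direct sums of many copies of one module. They say nothing about a large indecomposable module.

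Our main result is a lower bound which applies to every representation. Let $\cF(G,V)$ be the set of subspaces $V^Q$, where $Q$ runs over the $p$-subgroups of $G$. For $F,U\in\cF(G,V)$ we say that $U$ \emph{covers} $F$ if $F\subsetneq U$ and no member of $\cF(G,V)$ lies strictly between them.

\begin{Theorem}\label{thm:lower}
Let $G$ be a finite group with Sylow $p$-subgroup $P\neq 1$, and let $V$ be a $\kk G$-module. If $U$ covers $F$ in $\cF(G,V)$, then $\beta(\kk[V]^G)\geq \dim U-\dim F$. Consequently
\[\beta(\kk[V]^G)\ \geq\ \frac{\codim V^P}{\log_p|P|}.\]
\end{Theorem}

Equality occurs for every value of $|P|$, in arbitrarily large dimension. Indeed, for $m\geq 2$ the invariants of the symmetric group $\Sigma_p$ on $m$ copies of $\kk^p$ are generated in degrees $\leq m(p-1)$ by \cite{FleischmannSym}. The same then holds for the direct product of $r$ copies of this action, for which $|P|=p^r$ and $\codim V^P=rm(p-1)$.

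Together with \eqref{symonds}, the theorem shows that for a fixed group the size of the Noether number is governed by $\codim V^P$ alone.

\begin{Corollary}\label{cor:order}
In the notation of Theorem \ref{thm:lower}, suppose that $c=\codim V^P$ is positive. Then
\[\frac{c}{\log_p|P|}\ \leq\ \beta(\kk[V]^G)\ \leq\ 2c\,|G|\log_2|G|.\]
Moreover, for given $G$ and $b$, the indecomposable $\kk G$-modules with Noether number at most $b$ have bounded dimension.
\end{Corollary}

In particular, over a finite field only finitely many indecomposable representations of a given group satisfy Noether's bound.

\subsection{Vector invariants}

Write $mV$ for the direct sum of $m$ copies of $V$. Richman \cite{Richman90} showed that if $V$ is the two-dimensional indecomposable module for the group of order $p$ and $m\geq 3$, then $\beta(\kk[mV]^G)\geq m(p-1)$. Campbell and Hughes \cite{CampbellHughes} showed that this is the exact value. Richman later proved a linear lower bound for every modular group \cite{Richman96}, but with a slope which tends to zero as the group and the representation grow. Kemper \cite{KemperHughes} obtained the bound $m(p-1)$ for permutation groups, and Madran \cite{Madran} sharpened Richman's general bound over the prime field under a hypothesis on Jordan blocks. We prove that the original bound holds without any hypothesis.

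\begin{Theorem}\label{thm:vector}
Let $G\leq\GL(V)$ be a finite group of order divisible by $p$. Then for every $m\geq 3$,
\[\beta(\kk[mV]^G)\ \geq\ m(p-1).\]
\end{Theorem}

Richman's example shows that the bound cannot be improved. For odd $p$ it also shows that the condition $m\geq 3$ is needed, since for $m=2$ its Noether number is $p$.

\subsection{Symmetric powers and duality}\label{subsec:sym}

Theorem \ref{thm:lower} comes from the module structure of $\kk[V]$. Almkvist and Fossum \cite{AF} proved that the symmetric powers of an indecomposable module for the group of order $p$ are periodic modulo projective summands, and are projective in an explicit range of degrees. Symonds \cite{SymondsCyclic} treated cyclic $p$-groups, working modulo induced summands. Elmer \cite{Elmer} proved analogues for an elementary abelian $p$-group acting on a symmetric power of a two-dimensional module, and used them to obtain upper bounds for degrees of generators.

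Now let $P$ be any $p$-group, acting non-trivially on any module $V$, and assume that $\kk$ is algebraically closed. Put $f=\dim V^P$ and $c=\dim V-f$. By Lemma \ref{lem:hopf} below, the image of $\kk[V]^P$ under restriction to $V^P$ has the form $\kk[y_1^{d_1},\ldots,y_f^{d_f}]$, where $y_1,\ldots,y_f$ are linear coordinates on $V^P$ and each $d_i$ divides $|P|$. Choose homogeneous $N_i\in\kk[V]^P$ restricting to $y_i^{d_i}$, and set
\[B=\kk[V]/(N_1,\ldots,N_f),\qquad s=d_1+\cdots+d_f-\dim V.\]
For $1\leq i\leq c$ let
\[\cY_i=\{H\leq P:\dim V^H\geq f+i\}.\]
These are sets of proper subgroups of $P$. For a set $\cY$ of subgroups, let $\Delta(\cY)$ be the kernel of the augmentation map $\bigoplus_{H\in\cY}\kk[P/H]\to\kk$. We write $\simeq_{\cY}$ for isomorphism modulo summands which are projective relative to $\cY$.

\begin{Theorem}\label{thm:duality}
With this notation, the following hold.
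\begin{enumerate}
\item[(i)] (Periodicity) $\kk[V]\cong\kk[N_1,\ldots,N_f]\otimes B$ as graded $\kk[N_1,\ldots,N_f]P$-modules.
\item[(ii)] (Projectivity) $B_d$ is projective relative to $\cY_1$ for all $d>s$.
\item[(iii)] (Top degree) $B_s\simeq_{\cY_1}\Delta(\cY_1)\otimes\cdots\otimes\Delta(\cY_c)$. In particular $s\geq 0$, and $B_s$ is not projective relative to the proper subgroups of $P$.
\item[(iv)] (Duality) For $0\leq d\leq s$, multiplication induces $B_{s-d}\simeq_{\cY_1}B_d^*\otimes B_s$.
\end{enumerate}
\end{Theorem}

The closest earlier work is Symonds' proof \cite{SymondsCech} of the finiteness theorem of Karagueuzian and Symonds \cite{KS}. Part (i) is an instance of a decomposition found there, and (ii) can be deduced from the splitting of the \v{C}ech complex proved there. Our argument is modelled on that paper. The new statements are (iii), which shows that the range in (ii) is always exact, and (iv). For $|P|=p$ they can be read off from \cite{AF}. Example \ref{eg:elmer} explains how Elmer's periodicity and projectivity theorems are recovered.

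\subsection{Structure of the paper}

Section \ref{sec:rel} collects the facts we need about relative projectivity and the transfer. In Section \ref{sec:sym} we prove Theorem \ref{thm:duality}. The main step, Proposition \ref{prop:ci}, is formulated for complete intersections with an arbitrary positive grading, because we need that generality later. In Section \ref{sec:inv} we prove Theorem \ref{thm:lower}, Corollary \ref{cor:order} and Theorem \ref{thm:vector}.

Extending the ground field changes neither Noether numbers nor dimensions of fixed spaces. We therefore assume from now on that $\kk$ is algebraically closed.

\section{Relative projectivity and the transfer}\label{sec:rel}

Let $G$ be a finite group. A \emph{family} is a non-empty set $\cY$ of subgroups of $G$ which is closed under conjugation and under taking subgroups. A $\kk G$-module is \emph{$\cY$-projective} if it is a summand of a direct sum of modules induced from members of $\cY$. A short exact sequence, or an injective map, is \emph{$\cY$-split} if it splits on restriction to every $H\in\cY$. For a $\kk G$-module $M$ we write $\Tr_H^G:M^H\to M^G$ for the transfer $x\mapsto\sum_{gH\in G/H}gx$, and we put
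\[I_{\cY}(M)=\sum_{H\in\cY}\Tr_H^G(M^H).\]
We abbreviate $\Tr_1^G$ to $\Tr^G$.

Factoring out the maps which pass through a $\cY$-projective module gives the \emph{$\cY$-stable category}. Two finite-dimensional modules are isomorphic in it exactly when they are related by $\simeq_{\cY}$. We use the following standard facts; see \cite[Section 3.6]{Benson} and \cite{CPW}.

\begin{Prop}\label{prop:standard}
Let $\cY$ be a family. All modules below are finite-dimensional.
\begin{enumerate}
\item[(i)] (Higman's criterion) $M$ is $\cY$-projective if and only if $\id_M\in I_{\cY}(\End_\kk(M))$. In that case $M^G=I_{\cY}(M)$, every tensor product $M\otimes M'$ is $\cY$-projective, and every $\cY$-split short exact sequence ending in $M$ splits.
\item[(ii)] If $0\to L\to X\to M\to 0$ is $\cY$-split and $X$ is $\cY$-projective, then $L\simeq_{\cY}\Delta(\cY)\otimes M$.
\item[(iii)] Given a morphism of $\cY$-split short exact sequences, if two of its three components are isomorphisms in the $\cY$-stable category, then so is the third.
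\end{enumerate}
\end{Prop}

Here $\Delta(\cY)$ is defined for $G$ as it was for $P$. Part (ii) is the relative Schanuel lemma. Part (iii) holds because the $\cY$-stable category is triangulated, with triangles given by the $\cY$-split sequences.

We also need to know where a transfer ideal vanishes. The answer is well known; compare \cite{FleischmannTrace}.

\begin{Lemma}\label{lem:zeros}
Let $G$ act on a finitely generated commutative $\kk$-algebra $A$, and let $\xi$ be a closed point of $\operatorname{Spec}A$ with stabiliser $G_\xi$. Then some element of $I_{\cY}(A)$ is non-zero at $\xi$ if and only if $G_\xi$ has a subgroup of index prime to $p$ which belongs to $\cY$.
\end{Lemma}

\begin{proof}
For $H\in\cY$ and $h\in A^H$ we have $\Tr_H^G(h)(\xi)=\sum_{gH}h(g^{-1}\xi)$. The summand is constant on each $G_\xi$-orbit in $G/H$, and the orbit of $gH$ has length $|G_\xi:G_\xi\cap gHg^{-1}|$. If the sum is non-zero, one of these lengths is prime to $p$.

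Conversely, suppose that $H\in\cY$ has index prime to $p$ in $G_\xi$. Choose $h\in A$ with value $1$ at $\xi$ and $0$ at the other points of $G\xi$. Replacing $h$ by the product of its $H$-translates, we may assume that $h\in A^H$. Then $\Tr_H^G(h)(\xi)=|G_\xi:H|\neq 0$.
\end{proof}

\section{The structure of symmetric powers}\label{sec:sym}

\subsection{Algebras stable under translation}

A vector space $U$ acts on $\kk[U]$ by translations. Given coordinates $y_1,\ldots,y_n$ and a multi-index $a$, let $\partial^{(a)}$ be the divided derivative $y^b\mapsto\binom{b}{a}y^{b-a}$. By Taylor's formula, and since $\kk$ is infinite, a subspace of $\kk[U]$ is stable under all translations if and only if it is stable under all the $\partial^{(a)}$.

We call a subalgebra of $\kk[U]$ \emph{admissible} if it is graded, is stable under translations, and contains a positive power of every linear form. The following description is classical (see \cite{Hironaka}), and we include the short proof.

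\begin{Lemma}\label{lem:hopf}
An admissible subalgebra $D\subseteq\kk[U]$ has the form $\kk[y_1^{d_1},\ldots,y_n^{d_n}]$, where $y_1,\ldots,y_n$ is a basis of $U^*$ and the $d_i$ are powers of $p$.
\end{Lemma}

\begin{proof}
The sets $L_j=\{y\in U^*:y^{p^j}\in D\}$ form an increasing chain of subspaces. Choose a basis $y_1,\ldots,y_n$ of $U^*$ containing a basis of each $L_j$. Let $D'\subseteq D$ be generated by the $y_i^{p^j}$ with $y_i\in L_j$. Then $D'$ is spanned by monomials, and it contains $y^{p^j}$ for every $y\in L_j$.

Suppose that $h\in D\setminus D'$ is homogeneous of least degree. We may assume that none of its monomials lies in $D'$. If a monomial $y^b$ of $h$ is not of the form $y_i^{p^j}$, there is a multi-index $a\neq 0,b$ with $\binom{b}{a}\neq 0$ in $\kk$. Then $y^{b-a}$ occurs in $\partial^{(a)}h$ and $y^a$ occurs in $\partial^{(b-a)}h$. Both derivatives lie in $D'$ by minimality. Hence $y^b\in D'$, a contradiction. So $h$ is a linear combination of monomials $y_i^{p^j}$ with $j$ fixed. It follows that $h=y^{p^j}$ for some $y\in L_j$, again a contradiction.

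Thus $D=D'$. As $D$ contains a power of each $y_i$, each $y_i$ lies in some $L_j$.
\end{proof}

If a finite group $H$ acts linearly on $V$, then translations by $V^H$ commute with $H$. Also, for $y\in V^*$ the invariant $\prod_{g\in H}gy$ agrees with $y^{|H|}$ on $V^H$. So the image of $\kk[V]^H$ in $\kk[V^H]$ is admissible. This justifies the definition of the integers $d_i$ in Section \ref{subsec:sym}.

\subsection{Periodicity}

The next lemma is due to Symonds \cite{SymondsCech}.

\begin{Lemma}\label{lem:free}
Let $H$ be a finite group and $V$ a $\kk H$-module. Let $z_1,\ldots,z_l\in\kk[V]^H$ be homogeneous elements whose restrictions form a system of parameters of $\kk[V^H]$. Then there is a graded $\kk H$-submodule $C\subseteq\kk[V]$ such that multiplication $\kk[z_1,\ldots,z_l]\otimes C\to\kk[V]$ is bijective.
\end{Lemma}

\begin{proof}
Choose a basis $x_1,\ldots,x_t,y_1,\ldots,y_l$ of $V^*$ in which the $x_i$ span the annihilator of $V^H$. The span of the $x_i$ is $H$-stable, and it contains $gy_j-y_j$ for all $g\in H$ and all $j$. Fix a monomial order on $\kk[V^H]=\kk[y_1,\ldots,y_l]$, and let $\mathcal{M}$ be the set of standard monomials for the ideal generated by the restrictions of the $z_j$. The $x_i$ and $z_j$ together form a system of parameters of $\kk[V]$, so $\kk[V]$ is free over $\kk[x_1,\ldots,x_t,z_1,\ldots,z_l]$ with basis $\mathcal{M}$. Let $C$ be the $\kk[x_1,\ldots,x_t]$-span of $\mathcal{M}$. It is $H$-stable because every divisor of a standard monomial is standard.
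\end{proof}

\subsection{Complete intersections}

If $T$ is a polynomial ring on homogeneous generators of positive degrees, we write $\omega(T)$ for the sum of these degrees. By a \emph{graded complete intersection} we mean an algebra $A=T/(h_1,\ldots,h_l)$, where the $h_i$ form a homogeneous regular sequence. Its $a$-invariant is
\[a(A)=\deg h_1+\cdots+\deg h_l-\omega(T).\]
Recall that if $A$ is finite-dimensional and $s=a(A)$, then $A_d=0$ for $d>s$, the space $A_s$ is one-dimensional, and the pairings $A_{s-d}\times A_d\to A_s$ are perfect. We show that these properties persist in higher Krull dimension, in a suitable stable category.

\begin{Prop}\label{prop:ci}
Let a finite group $G$ act by graded automorphisms on a graded complete intersection $A$ of Krull dimension $c\geq 1$, and put $s=a(A)$. Let $\cY_1\supseteq\cdots\supseteq\cY_c$ be families. Suppose that $A$ has a homogeneous system of parameters $z_1,\ldots,z_c$ such that, for each $i$,
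\begin{enumerate}
\item[(a)] $z_i\in I_{\cY_i}(A)$;
\item[(b)] multiplication by $z_i$ on $A/(z_1,\ldots,z_{i-1})$ is $\cY_i$-split;
\item[(c)] $\deg z_i>s+\deg z_1+\cdots+\deg z_{i-1}$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(i)] $A_d$ is $\cY_1$-projective for $d>s$.
\item[(ii)] $A_s\simeq_{\cY_1}\Delta(\cY_1)\otimes\cdots\otimes\Delta(\cY_c)\otimes L$ for a one-dimensional module $L$.
\item[(iii)] For $0\leq d\leq s$, the map $A_{s-d}\to\Hom_\kk(A_d,A_s)$ given by multiplication is an isomorphism in the $\cY_1$-stable category.
\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on $c$. Put $e=\deg z_1$ and $A'=A/(z_1)$, so that $a(A')=s+e$. The three conclusions hold for $A'$, with $s+e$ in place of $s$ and with the factor $\Delta(\cY_1)$ omitted from (ii). For $c=1$ this is the finite-dimensional case just recalled. For $c>1$ they hold relative to $\cY_2$ by induction, and hence relative to $\cY_1$.

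By (b), for every $d$ there is a $\cY_1$-split exact sequence
\begin{equation}\label{ses}
0\longrightarrow A_d\stackrel{z_1}{\longrightarrow}A_{d+e}\longrightarrow A'_{d+e}\longrightarrow 0.
\end{equation}
If $d>s$, its last term is $\cY_1$-projective, so the first map has a $\kk G$-linear retraction $\rho$. By (a) we may write $z_1=\sum_{H\in\cY_1}\Tr_H^G(h_H)$ with $h_H\in A_e^H$. Regarding each $h_H$ as a multiplication map $A_d\to A_{d+e}$, we get
\[\id_{A_d}=\rho\circ z_1=\sum_{H\in\cY_1}\Tr_H^G(\rho\circ h_H).\]
Higman's criterion now gives (i).

For $d=s$, the middle term of \eqref{ses} is $\cY_1$-projective by (i). So $A_s\simeq_{\cY_1}\Delta(\cY_1)\otimes A'_{s+e}$ by Proposition \ref{prop:standard}(ii), and (ii) follows.

Finally let $0\leq d\leq s$. By (c) we have $d<e$, so $A_d=A'_d$. Multiplication gives a commutative diagram
\[
\begin{array}{ccccc}
A_{s-d}&\stackrel{z_1}{\longrightarrow}&A_{s+e-d}&\longrightarrow&A'_{s+e-d}\\[2pt]
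\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
\Hom_\kk(A_d,A_s)&\stackrel{z_1}{\longrightarrow}&\Hom_\kk(A_d,A_{s+e})&\longrightarrow&\Hom_\kk(A'_d,A'_{s+e})
\end{array}
\]
whose rows are $\cY_1$-split short exact sequences. Since $s+e-d>s$, both middle terms are $\cY_1$-projective, and so are zero in the stable category. The right-hand vertical map is a stable isomorphism by (iii) for $A'$. By Proposition \ref{prop:standard}(iii), so is the left-hand one.
\end{proof}

\subsection{The duality theorem}

We shall use the following observation several times: a closed cone in a vector space which meets a subspace $F$ only in $0$ has dimension at most $\codim F$.

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Part (i) is Lemma \ref{lem:free}. Let $Z\subseteq V$ be the zero set of $N_1,\ldots,N_f$. It meets $V^P$ only in $0$, so
\begin{equation}\label{dimZ}
\dim(Z\cap V^H)\leq\dim V^H-f\qquad\text{for all }H\leq P.
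\end{equation}
In particular $B$ is a complete intersection of dimension $c$, and $a(B)=s$. We construct a system of parameters to which Proposition \ref{prop:ci} applies.

We choose homogeneous $z_i\in I_{\cY_i}(\kk[V])$ for $i=c,c-1,\ldots,1$ in turn, so that the zero set of $z_i,\ldots,z_c$ in $Z$ has pure dimension $i-1$. Suppose that $z_{i+1},\ldots,z_c$ have been chosen, and let $Z_i$ be their zero set in $Z$. By Lemma \ref{lem:zeros}, the zero set of $I_{\cY_i}(\kk[V])$ is the union of the subspaces $V^H$ of dimension less than $f+i$. By \eqref{dimZ} this union meets $Z$ in dimension less than $i$, so it contains no component of $Z_i$. Homogeneous prime avoidance in $\kk[V]^P$ gives $z_i$. After replacing $z_1,\ldots,z_c$ in turn by suitable powers, conditions (a) and (c) hold for their images in $B$.

To check (b), let $H\in\cY_i$, and write $\dim V^H=f+j$ with $j\geq i$. Then $z_{j+1},\ldots,z_c$ vanish on $V^H$. Hence $N_1,\ldots,N_f,z_1,\ldots,z_j$ restrict to a system of parameters of $\kk[V^H]$. Lemma \ref{lem:free} gives an isomorphism
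\[B/(z_1,\ldots,z_{i-1})\cong\kk[z_i,\ldots,z_j]\otimes C\]
of $\kk[z_i,\ldots,z_j]H$-modules. On the right-hand side, multiplication by $z_i$ is a split injection of $\kk H$-modules.

Since one-dimensional $\kk P$-modules are trivial, Proposition \ref{prop:ci} gives (ii), (iv) and the formula in (iii). A module which is projective relative to the proper subgroups of $P$ has dimension divisible by $p$, as one sees by taking traces in Higman's criterion. Each $\Delta(\cY_i)$ has dimension $-1$ modulo $p$. So $\dim B_s\equiv(-1)^c\pmod p$, which proves the rest of (iii).
\end{proof}

\begin{rem}
Applying Proposition \ref{prop:standard}(ii) to the dual of the sequence defining $\Delta(\cY_i)$ gives $\Delta(\cY_i)\otimes\Delta(\cY_i)^*\simeq_{\cY_i}\kk$. Hence $B_s\otimes B_s^*\simeq_{\cY_1}\kk$, and the stable endomorphism ring of $B_s$ is $\kk$. So exactly one indecomposable summand $\Theta$ of $B_s$ is not $\cY_1$-projective. The $\Delta(\cY_i)$ are endo-permutation modules by Alperin \cite{Alperin}, and therefore so is $\Theta$. Note that $\Theta$ depends only on the function $H\mapsto\dim V^H-\dim V^P$.
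\end{rem}

\begin{eg}\label{eg:elmer}
Let $E$ be elementary abelian of order $q$, let $W$ be a faithful two-dimensional $\kk E$-module, and let $V=S^l(W)$ with $1\leq l<q$. For $H\leq E$ the algebras $S(W)^H$ and $\kk[W]^H$ are polynomial, on generators of degrees $1$ and $|H|$. Hence $\dim V^H=\lfloor l/|H|\rfloor+1$. So $f=1$, and $\cY_i$ consists of the subgroups of order at most $l/i$. Since $W$ embeds in $V$, we have $d_1=q$ and $s=q-l-1$.

Parts (i) and (ii) of Theorem \ref{thm:duality} are now the periodicity and projectivity theorems of \cite{Elmer}. Part (iii) shows that the range $d+l\geq q$ found there is best possible. If $l<p$, parts (iii) and (iv) say that
\[S^{q-l-1-d}(V^*)\cong\Omega^l\big(S^d(V^*)^*\big)\qquad(0\leq d\leq q-l-1)\]
modulo projective summands, where $\Omega$ is the Heller operator.
\end{eg}

\section{Applications to degree bounds}\label{sec:inv}

\subsection{Pointwise stabilisers}

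For a subspace $F\subseteq V$, let $G_F$ be the subgroup of $G$ fixing $F$ pointwise. Both lower bounds begin with the following result of Kemper \cite{KemperLoci}, for which we give a direct proof.

\begin{Lemma}\label{lem:kemper}
For every subspace $F\subseteq V$ we have $\beta(\kk[V]^{G_F})\leq\beta(\kk[V]^G)$.
\end{Lemma}

\begin{proof}
Put $H=G_F$ and choose $v\in F$ with stabiliser $H$. As $b$ runs through homogeneous generators of $\kk[V]^G$, the homogeneous components of the polynomials $x\mapsto b(v+x)$ generate a graded subalgebra $R\subseteq\kk[V]^H$. It suffices to show that $R$ contains every homogeneous $h\in\kk[V]^H$.

Let $d=\deg h$. By the Chinese remainder theorem there is $u\in\kk[V]$ such that $u-1$ vanishes to order $>d$ at $v$, and $u$ vanishes to order $>d$ at the other points of $Gv$. Taking the product of its $H$-translates, we may assume that $u$ is $H$-invariant. Let $a$ be the transfer from $H$ to $G$ of $x\mapsto u(x)h(x-v)$. Then $a(v+x)$ lies in $R$, and its component of degree $d$ is $h$.
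\end{proof}

\subsection{The general lower bound}

The idea is to compare two degrees. Modulo suitable parameters, every invariant above a certain degree is a transfer. On the other hand, restriction to the fixed space detects a transfer of considerably higher degree, which is not generated as an ideal element by transfers of lower degree. Some algebra generator must bridge the gap.

\begin{Prop}\label{prop:gap}
Let $\Gamma\leq\GL(U)$ be a finite group of order divisible by $p$. Put $F=U^\Gamma$ and $e=\dim U-\dim F$, and suppose that $U^\gamma=F$ for every $\gamma\in\Gamma$ of order $p$. Let $T\subseteq\kk[U]$ be a $\Gamma$-stable admissible subalgebra, and let $R$ be a graded subalgebra with
\[\Tr^\Gamma(T)\subseteq R\subseteq T^\Gamma.\]
Then $R$ is not generated by elements of degree less than $e$.
\end{Prop}

\begin{proof}
Let $T_F$ and $D$ be the images of $T$ and $T^\Gamma$ in $\kk[F]$. Both are admissible. For $D$, this is because translations by $F$ commute with $\Gamma$, and because $\prod_{\gamma\in\Gamma}\gamma t$ agrees with $t^{|\Gamma|}$ on $F$ for $t\in T$. By Lemma \ref{lem:hopf}, the algebras $T$, $T_F$ and $D$ are polynomial. Put $f=\dim F$, lift homogeneous generators of $D$ to homogeneous elements $N_1,\ldots,N_f\in T^\Gamma$, and set
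\[A=T/(N_1,\ldots,N_f),\qquad \bar A=T_F/(N_1,\ldots,N_f).\]

The map $U\to\operatorname{Spec}T$ is finite and equivariant, and by Lemma \ref{lem:hopf} it is bijective on closed points. The zero set of the $N_i$ in $U$ meets $F$ only in $0$. Hence $A$ and $\bar A$ are graded complete intersections, of Krull dimensions $e$ and $0$. Let $\nu=a(\bar A)$ be the top degree of $\bar A$. The surjection $T\to T_F$ induces a surjection between the graded spaces of indecomposable elements, with kernel of dimension $e$. Therefore
\begin{equation}\label{gap}
\nu-a(A)=\omega(T)-\omega(T_F)\geq e.
\end{equation}

Every closed point of $\operatorname{Spec}A$ other than the origin comes from $U\setminus F$, so its stabiliser has order prime to $p$. By Lemma \ref{lem:zeros}, the zero set of $\Tr^\Gamma(A)$ is the origin. Thus $\Tr^\Gamma(A)$ contains a homogeneous system of parameters of $A$. After taking powers we may apply Proposition \ref{prop:ci} with every $\cY_i=\{1\}$, in which case condition (b) is automatic. With \eqref{gap} this shows that
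\begin{equation}\label{proj}
A_d\text{ is a projective $\kk\Gamma$-module for all }d>\nu-e.
\end{equation}
As $A_0=\kk$ is not projective, we have $\nu\geq e\geq 1$.

Let $\phi:A_\nu\to\bar A_\nu\cong\kk$ be the restriction map. It is non-zero and $\Gamma$-invariant. Homogeneous elements of $T^\Gamma$ of positive degree vanish in $\bar A$, so $\phi$ kills their multiples. By \eqref{proj} we may write $\id_{A_\nu}=\Tr^\Gamma(\theta)$ for a linear endomorphism $\theta$. Then $\lambda=\phi\circ\theta$ satisfies
\[\lambda(\Tr^\Gamma(x))=\sum_{\gamma\in\Gamma}\phi(\gamma^{-1}\theta\gamma x)=\phi(x)\qquad(x\in A_\nu).\]
Since $R$ contains $\Tr^\Gamma(T)$, the functional $\lambda$ is non-zero on the image of $R_\nu$.

Now suppose that $R$ is generated in degrees less than $e$. Then $R_\nu$ is spanned by products $uv$ of homogeneous elements of $R$ with $0<\deg u<e$. For such a product $\deg v>\nu-e$. By \eqref{proj}, the image of $v$ in $A$ equals $\Tr^\Gamma(v')$ for some homogeneous $v'\in A$. Hence
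\[\lambda(uv)=\lambda(\Tr^\Gamma(uv'))=\phi(uv')=0.\]
So $\lambda$ vanishes on the image of $R_\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first note that
\begin{equation}\label{sylow}
\text{if $X\in\cF(G,V)$, every Sylow $p$-subgroup of $G_X$ has fixed space $X$.}
\end{equation}
Indeed, if $X=V^Q$ this is clear for a Sylow subgroup of $G_X$ containing $Q$, and the others are conjugate to it in $G_X$.

Let $U$ cover $F$. The set $\cF(G_F,V)$ consists of the members of $\cF(G,V)$ which contain $F$. So by Lemma \ref{lem:kemper} we may assume that $G=G_F$, and then $F=V^G$. Put $L=G_U$, and let $Q$ be a Sylow $p$-subgroup of $L$, so that $U=V^Q=V^L$. Let $M$ be the setwise stabiliser of $U$, and put $\Gamma=M/L\leq\GL(U)$.

By \eqref{sylow}, $Q$ is not a Sylow subgroup of $G$. So it is a proper normal subgroup of some $p$-subgroup of $G$, and this subgroup stabilises $V^Q=U$. Hence $p$ divides $|\Gamma|$. Let $\gamma\in\Gamma$ have order $p$, and let $Q'\supseteq Q$ be a Sylow $p$-subgroup of the preimage of $\langle\gamma\rangle$ in $M$. Then $U^\gamma=V^{Q'}$ belongs to $\cF(G,V)$, and $F\subseteq U^\gamma\subsetneq U$. Since $U$ covers $F$, we get $U^\gamma=F=U^\Gamma$.

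Let $T$ and $R$ be the images of $\kk[V]^L$ and $\kk[V]^G$ in $\kk[U]$. Then $T$ is admissible and $\Gamma$-stable, and $R\subseteq T^\Gamma$. For $h\in\kk[V]^L$ and $u\in U$ consider
\[\Tr_L^G(h)(u)=\sum_{gL\in G/L}h(g^{-1}u).\]
The summand is constant on $L$-orbits in $G/L$. If the orbit of $gL$ has length prime to $p$, then $gLg^{-1}$ contains a Sylow $p$-subgroup of $L$. That subgroup fixes $gU$ pointwise, so $gU=U$ by \eqref{sylow}. Thus only the cosets in $M/L$ contribute, and
\[\Tr_L^G(h)|_U=\Tr^\Gamma(h|_U).\]
Hence $\Tr^\Gamma(T)\subseteq R$, and Proposition \ref{prop:gap} applies. As $R$ is a quotient of $\kk[V]^G$, we obtain $\beta(\kk[V]^G)\geq\dim U-\dim F$.

For the last assertion, return to the original group and choose a chain of covers $V^P=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_l=V$ in $\cF(G,V)$. By \eqref{sylow}, each index $|G_{F_{i-1}}:G_{F_i}|$ is divisible by $p$. So $l\leq\log_p|P|$, and adding the inequalities for the $l$ covers completes the proof.
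\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
This argument is valid over any field of characteristic $p$. The lower bound is Theorem \ref{thm:lower}. Let $K$ be the normal subgroup of $G$ generated by its $p$-elements. Its index is prime to $p$, and it is generated by $p$-elements $g_1,\ldots,g_t$ with $t\leq\log_2|G|$. Each $g_i-1$ has rank at most $c$ on $V$. So both $\codim V^K$ and $\dim\sum_i(g_i-1)V$ are at most $tc$. Choose a subspace $V'$ of dimension at most $2tc$ which contains $\sum_i(g_i-1)V$ and satisfies $V'+V^K=V$. As a $\kk K$-module, $V$ is the direct sum of $V'$ and a trivial module.

By \eqref{symonds}, $\beta(\kk[V]^K)\leq 2tc|K|$. For a normal subgroup of index prime to $p$ one has $\beta(\kk[V]^G)\leq|G:K|\,\beta(\kk[V]^K)$, by \cite{FleischmannNoether}. This gives the upper bound.

Finally, $V$ is a summand of the module induced from its restriction to $K$. If $V$ is indecomposable, it is therefore a summand of the module induced from $V'$ or from $\kk$. So $\dim V\leq|G:K|\max\{1,2tc\}$, and this holds for $c=0$ as well. If $\beta(\kk[V]^G)\leq b$, then $c\leq b\log_p|P|$, and $\dim V$ is bounded.
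\end{proof}

\subsection{The bound for vector invariants}

We need one lemma on finite additive subgroups of a vector space. By the \emph{leading form} of a non-zero polynomial we mean its homogeneous component of highest degree.

\begin{Lemma}\label{lem:additive}
Let $E$ be a finite additive subgroup of a vector space $F$. Let $J\subseteq\kk[F]$ be the ideal spanned by the leading forms of the polynomials which vanish on $E$.
\begin{enumerate}
\item[(i)] $J=(y_1^{d_1},\ldots,y_f^{d_f})$, for a basis $y_1,\ldots,y_f$ of $F^*$ and powers $d_i$ of $p$ with product $|E|$.
\item[(ii)] If the leading form of $h\in\kk[F]$ is a non-zero scalar multiple of $\prod_iy_i^{d_i-1}$, then $\sum_{\varepsilon\in E}h(\varepsilon)\neq 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $C$ be the algebra of polynomials invariant under translation by $E$, and let $D$ be spanned by their leading forms. Since $C$ is stable under the divided derivatives, so is $D$. Also $D$ contains $y^{|E|}$ for all $y\in F^*$. By Lemma \ref{lem:hopf}, $D=\kk[y_1^{d_1},\ldots,y_f^{d_f}]$. Choose $N_i\in C$ with leading form $y_i^{d_i}$ and with $N_i(0)=0$. Induction on the degree shows that $C=\kk[N_1,\ldots,N_f]$, and that the monomials $y^b$ with all $b_i<d_i$ form a basis of $\kk[F]$ over $C$. By Galois theory, $\prod_i d_i=|E|$. The $N_i$ vanish on $E$, so $J$ contains each $y_i^{d_i}$. As $\dim\kk[F]/J=|E|$, part (i) follows.

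Put $\nu=\sum_i(d_i-1)$. By (i), the polynomials of degree less than $\nu$ restrict to a hyperplane in the space of functions on $E$, and $h|_E$ lies outside this hyperplane. The hyperplane is stable under translation by $E$. Since $E$ is a $p$-group, the only such hyperplane consists of the functions with sum zero.
\end{proof}

As in Richman's work, we show that a particular transfer cannot be expressed in terms of invariants of low degree.

\begin{proof}[Proof of Theorem \ref{thm:vector}]
Let $F$ be maximal among the fixed spaces of the elements of order $p$ in $G$. By Lemma \ref{lem:kemper}, applied to $mF\subseteq mV$, we may assume that $G=G_F$. Then every element of order $p$ has fixed space $F$.

Let $P$ be a Sylow $p$-subgroup of $G$, and choose $w\in V\setminus F$ whose image in $V/F$ is fixed by $P$. The map $g\mapsto gw-w$ is a homomorphism $P\to F$. It is injective, because no element of order $p$ fixes $w$. Let $E$ be its image, and take $J$, $y_i$ and $d_i$ as in Lemma \ref{lem:additive}. We number the coordinates so that $\delta=d_1$ is the largest of the $d_i$. Thus $\delta\geq p$. Put $\nu=\sum_i(d_i-1)$. We shall prove that
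\begin{equation}\label{stronger}
\beta(\kk[mV]^G)\geq m(\delta-\delta/p),
\end{equation}
which implies the theorem.

For $2\leq j\leq m$ let $y_{ij}$ be the $i$th coordinate of a variable vector $v_j\in F$, and set
\[\tilde Y=\kk[y_{ij}]/(y_{ij}^{d_i}:i\geq 2),\qquad Y=\kk[y_{ij}]/(y_{ij}^{d_i}:i\geq 1).\]
Sending an invariant $a$ to the class of $a(w,v_2,\ldots,v_m)$ defines algebra homomorphisms $\tilde\pi:\kk[mV]^G\to\tilde Y$ and $\pi:\kk[mV]^G\to Y$. The group $\SL_{m-1}(\kk)$ acts on all three algebras by linear substitutions among $v_2,\ldots,v_m$; the ideals above are stable because the $d_i$ are powers of $p$. The maps $\tilde\pi$ and $\pi$ are equivariant. Let $\lambda(a)$ be the coefficient of $\prod_{i,j}y_{ij}^{d_i-1}$ in $\pi(a)$.

\smallskip
\noindent{\bf Claim 1.} \emph{There is an invariant $t$ of multidegree $(\nu,\ldots,\nu)$ with $\lambda(t)\neq 0$.}

Choose $h\in\kk[V]_\nu$ restricting to $\prod_iy_i^{d_i-1}$ on $F$, and let
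\[t(v_1,\ldots,v_m)=\sum_{g\in G}h(gv_1)\cdots h(gv_m).\]
Put $h'(x)=\sum_g h(gx)$, with $g$ running over a left transversal of $P$ in $G$. Since $G$ fixes $F$ pointwise,
\[\lambda(t)=\sum_{g\in G}h(gw)=\sum_{\varepsilon\in E}h'(w+\varepsilon).\]
The polynomial $v\mapsto h'(w+v)$ on $F$ has leading form $|G:P|\prod_iy_i^{d_i-1}$. The claim now follows from Lemma \ref{lem:additive}(ii).

\smallskip
\noindent{\bf Claim 2.} \emph{If an invariant $a$ has multidegree $(e_1,\ldots,e_m)$ with $e_j>e_1$ for some $j$, then $\pi(a)=0$.}

We may take $j=2$. Restrict $v_3,\ldots,v_m$ to $F$ and expand $a$ in monomials in their coordinates. Each coefficient $b(v_1,v_2)$ is an invariant of bidegree $(e_1,e_2)$. Invariance under $P$ gives $b(w,w+\varepsilon)=b(w-\varepsilon,w)$ for all $\varepsilon\in E$. So the polynomial
\[v\longmapsto b(w,w+v)-b(w-v,w)\]
on $F$ vanishes on $E$. Since $e_1<e_2$, it has degree at most $e_2$, and its component of degree $e_2$ is $b(w,v)$. Hence $b(w,v)\in J$, and $\pi(a)=0$.

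\smallskip
\noindent{\bf Claim 3.} \emph{If an invariant $a$ has multidegree $(e,\ldots,e)$ with $e<\delta-\delta/p$, then $\tilde\pi(a)$ is fixed by $\SL_{m-1}(\kk)$.}

Fix distinct $j,l\in\{2,\ldots,m\}$, and write the substitution $v_j\mapsto v_j+\tau v_l$ as $\sum_{n\geq 0}\tau^nD^{(n)}$. Such substitutions generate $\SL_{m-1}(\kk)$, so we must show that $D^{(n)}\tilde\pi(a)=0$ for all $n>0$. The invariant $D^{(n)}a$ has degree $e$ in $v_1$ and degree $e+n$ in $v_l$. So $\pi(D^{(n)}a)=0$ by Claim 2.

If $0<n\leq\delta/p$, then $D^{(n)}a$ has degree less than $\delta$ in each vector. The map $\tilde Y\to Y$ is injective in such multidegrees, so $D^{(n)}\tilde\pi(a)=0$. For any $n$ with $0<n<\delta$, let $n'$ be the largest power of $p$ dividing $n$. Then $n'\leq\delta/p$ and
\[D^{(n-n')}D^{(n')}=\binom{n}{n'}D^{(n)}.\]
The binomial coefficient is non-zero by Lucas' theorem, so again $D^{(n)}\tilde\pi(a)=0$. Finally, if $n\geq\delta$ then $n>e$ and $D^{(n)}a=0$. This proves the claim.

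\smallskip
Now choose multihomogeneous generators of $\kk[mV]^G$ of degree at most $\beta(\kk[mV]^G)$. By Claim 1, some product $a_1\cdots a_r$ of generators has multidegree $(\nu,\ldots,\nu)$ and satisfies $\lambda(a_1\cdots a_r)\neq 0$. Each $\pi(a_i)$ is non-zero. By Claim 2, the degree of $a_i$ in any $v_j$ is at most its degree in $v_1$. Summed over $i$, both degrees give $\nu$. So each $a_i$ has the same degree in all $m$ vectors.

Suppose that \eqref{stronger} fails. Then Claim 3 applies to every $a_i$, and $\tilde\pi(a_1\cdots a_r)$ is fixed by $\SL_{m-1}(\kk)$. Write
\[\tilde Y=\kk[y_{12},\ldots,y_{1m}]\otimes Y',\]
where $Y'$ is generated by the $y_{ij}$ with $i\geq 2$. The top graded component of $Y'$ is one-dimensional, so $\SL_{m-1}(\kk)$ acts trivially on it. Projecting $\tilde\pi(a_1\cdots a_r)$ onto this component gives a polynomial in $y_{12},\ldots,y_{1m}$ which is invariant under $\SL_{m-1}(\kk)$. As $m-1\geq 2$, this group has a dense orbit on $\kk^{m-1}$, so the polynomial is constant. But its coefficient of $(y_{12}\cdots y_{1m})^{\delta-1}$ is $\lambda(a_1\cdots a_r)\neq 0$. This contradiction proves \eqref{stronger}.
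\end{proof}

The bound \eqref{stronger} can be much larger than $m(p-1)$. For the modules $V=S^l(W)$ of Example \ref{eg:elmer} with $l<p$ we have $\delta=q$. Combining \eqref{stronger} with the upper bound in \cite[Section 4]{Elmer} gives
\[m(q-q/p)\ \leq\ \beta(\kk[mV]^E)\ \leq\ m(q-1)+q-2\qquad(m\geq 3).\]
For $l=1$ the fixed space of $mV$ has codimension $m$. So the ratio of the Noether number to $\codim V^P$ can be as large as $(1-1/p)|P|$, and we have seen that it can be as small as $1/\log_p|P|$. A gap of roughly the size left by Corollary \ref{cor:order} is therefore unavoidable in any estimate which uses only $|G|$ and $\codim V^P$. We do not know whether the integers $d_i$ of Theorem \ref{thm:duality} determine the Noether number of a $p$-group up to a factor polynomial in $\log|P|$.

\end{document}
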